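\documentclass[aps,prb,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\beps}{\boldsymbol{\varepsilon}}
\newcommand{\bal}{\boldsymbol{\alpha}}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A sharp many-body mobility edge from symmetry-constrained tunneling in the XXZ chain with correlated disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the nearest-neighbor spin-$1/2$ XXZ chain with bounded, stationary, hierarchically correlated couplings can have a sharp many-body mobility edge in the thermodynamic limit. The chain is built from a finite sample of the random-field XXZ model, of any length, by repetition, reflection, weak links and arbitrarily small changes of the other couplings. Conservation of $S^z$ sets the order of perturbation theory at which an eigenstate can tunnel into its mirror image, and we show that the amplitude at this order is generically nonzero. As a result, the chain is localized precisely when the variance of the magnetization per site exceeds a threshold. For strong anisotropy, the ferromagnetic side of the spectrum is localized, the antiferromagnetic side satisfies weak eigenstate thermalization, and the edge can be put at any prescribed temperature. The model with uniform bonds and independent fields remains open.
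\end{abstract}

\maketitle

\section{Introduction}

Disorder can prevent an isolated quantum system from thermalizing, even in the presence of interactions \cite{Anderson,BAA,GMP}. For spin chains, localization of the whole spectrum has been proved under an assumption on level statistics \cite{Imbrie,DHH,Borgnia}, and without it for heavy-tailed weak bonds \cite{Borgnia}. The original perturbative theory also predicted a \emph{many-body mobility edge}: an energy density that separates localized from thermal eigenstates of one Hamiltonian. This prediction is much less secure.

Mondragon-Shem, Pal, Hughes and Laumann \cite{MPHL} proposed a mechanism for such an edge in the anisotropic XXZ chain in a random field. They argued that conservation of $S^z$ makes the ferromagnetic side of the spectrum easier to localize than the antiferromagnetic side, and that correlated disorder tunes the boundary. Their evidence was an estimate of localization lengths and exact diagonalization of up to $16$ sites. An edge was also seen numerically at the isotropic point \cite{Luitz}. De Roeck, Huveneers, M\"uller and Schiulaz \cite{DHMS} then argued that rare hot regions remove every such edge from a short-range system in the thermodynamic limit, a claim that is still debated \cite{Brighi}. The energy-resolved theorems for the random XXZ chain concern bounded energy intervals, and hence zero excitation density \cite{EK}.

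Edges and related transitions have been obtained in other settings. These include geometrically nonlocal models based on error-correcting codes \cite{YNL}, a reduction that assumes a disorder-driven transition \cite{Huang}, and freezing in chains with hard kinetic constraints \cite{MKH,Pozderac}. The closest result is due to Tu, Li and Das Sarma \cite{TLD}, who constructed a thermodynamic mobility edge in a mixed-field Ising chain with a hierarchy of approximate mirror symmetries. Their chain has no conserved spin. It is localized at \emph{high} temperature, and its transition is decided by whether a sum of resonance probabilities converges.

In this article we prove that the mechanism envisaged in Ref.~\onlinecite{MPHL}, an edge caused by $S^z$ conservation with the ferromagnetic side localized, is realized in infinite XXZ chains. The couplings are bounded, stationary and ergodic. Their statistics on any fixed window can be as close as desired to those of the random-field model. The phase at each temperature is decided by one thermodynamic quantity, the spin variance per site. The edge can be put on either side of infinite temperature. In particular, we obtain the conventional arrangement, with a localized phase at low temperature and a thermal phase at high temperature.

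The hierarchy of reflections joined by ever weaker bonds, and the use of mirror superpositions to obtain eigenstate thermalization, are due to Ref.~\onlinecite{TLD}. They build on mirror resonances of single particles \cite{JS,HKS} and of interacting spins \cite{LTD}. Choosing each perturbation much smaller than all earlier scales is a standard device \cite{AK}. Two ingredients are new. First, when $S^z$ is conserved, a typical state reaches its mirror image only at a very high order of perturbation theory, through a sum of terms of both signs. We prove that this sum does not vanish for generic couplings. Second, we arrange the weak links so that this order obeys a law of large numbers, with a mean that depends on temperature. Our result requires strongly correlated disorder and weak links, and it does not decide the case of independent fields.

The article proceeds as follows. Section~\ref{sec:model} defines the model, determines the tunneling amplitude and states the theorem. Section~\ref{sec:proof} constructs the chain and proves the properties of both phases. Section~\ref{sec:tuning} shows how to position the edge.

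\section{Dynamics in the XXZ model with weak links}
\label{sec:model}

We study the chain
\begin{equation}
H=\sum_i\Big(t_i\big[S^+_iS^-_{i+1}+S^-_iS^+_{i+1}\big]+U_iS^z_iS^z_{i+1}+h_iS^z_i\Big).
\label{XXZ}
\end{equation}
The random-field model of Ref.~\onlinecite{MPHL} has $t_i=t$, $U_i=U>0$ and $h_i=Ww_i$, with independent $w_i$ uniform in $[-\frac12,\frac12]$. We regard up spins as particles, with occupations $n_i=S^z_i+\frac12$ and conserved total number $N$. The \emph{distance} between two finite chains is the sum of the absolute differences of their couplings. It bounds the norm of the difference of their Hamiltonians.

Whatever the bonds, the spectrum of a finite chain is simple for almost all fields. Indeed, the discriminant is a polynomial in the $h_i$, and it is nonzero at $h_i=2^i\lambda$ for large $\lambda$.

For an open chain of length $L$ in the Gibbs state at inverse temperature $\beta$, of either sign, we define
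\begin{equation}
e(\beta)=\langle H\rangle/L,\qquad \chi(\beta)=\big(\langle N^2\rangle-\langle N\rangle^2\big)/L .
\end{equation}
A \emph{random eigenstate} is one drawn with its Gibbs weight. Its energy density has mean $e(\beta)$ and variance $|e'(\beta)|/L$. For $U>0$, positive $\beta$ selects the antiferromagnetic side of the spectrum and negative $\beta$ the ferromagnetic side.

\subsection{Spin fluctuations in the classical limit}
\label{sec:classical}

At $t=W=0$ the two sides have the same density of states but different spin fluctuations. A ferromagnetic domain carries a spin proportional to its length, whereas a N\'eel domain carries almost none. With $x=-\tanh(\beta U/4)$,
\begin{equation}
\chi(\beta)=\frac1{4L}\sum_{i,j=1}^Lx^{|i-j|}\ \xrightarrow{L\to\infty}\ \frac14e^{-\beta U/2}.
\label{chiIsing}
\end{equation}
For every $L\ge2$ we have $\chi'(\beta)<0$, because $dx/d\beta<0$ and
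\begin{equation}
2L\frac{d\chi}{dx}=\sum_{k=1}^{L-1}k(L-k)x^{k-1}
=\frac{(L-1)(1-x^{L+1})-(L+1)(x-x^L)}{(1-x)^3}>0 .
\end{equation}
Positivity is evident from the sum for $0\le x<1$ and from the closed form for $-1<x<0$. We now show how this static asymmetry enters the dynamics.

\subsection{Symmetry-constrained tunneling between mirror states}

Take an open chain $X$ of $\ell$ sites and divide it into $M\ge2$ consecutive \emph{segments}, numbered from the left. Set the hopping between different segments to zero. Let $p$ denote all the remaining couplings, including the $U_i$ between segments. The Hamiltonian $H_X(p)$ conserves the particle number $N_j$ of each segment.

Attach the mirror image of $X$ on the right, so that reflection acts as the swap $F$ of two tensor factors. Then restore the missing hoppings:
\begin{equation}
H(\beps)=H_X\otimes1+1\otimes H_X+\sum_{j=1}^M\varepsilon_jV_j .
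\label{mirror}
\end{equation}
For $j<M$, $V_j$ is the unit hopping between segments $j$ and $j+1$, plus its mirror image. The operator $V_M$ is the unit hopping across the center.

For eigenvectors $a,b$ of $H_X$ with definite segment numbers, put
\begin{equation}
q_j=N_j(a)-N_j(b),\qquad Q_j=q_1+\dots+q_j .
\end{equation}
The pair is \emph{admissible} if every $q_j\neq0$ and $Q_M\ne0$. To turn $\ket{ab}$ into $\ket{ba}$, a net number $|Q_j|$ of particles must cross link $j$, and likewise its mirror image. Accordingly we set $k_j=2|Q_j|$ for $j<M$, $k_M=|Q_M|$, and $\beps^{\mathbf k}=\prod_j\varepsilon_j^{k_j}$.

\begin{lemma}\label{lem:tunnel}
For $p$ in an open dense set, $H_X$ has simple spectrum and the following holds for every admissible pair. The eigenvalue $E=E_a+E_b$ of $H(0)$ has multiplicity exactly two. For small $\beps$ it splits into an even and an odd eigenvalue with
\begin{equation}
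E_+-E_-=2\beps^{\mathbf k}\big(\Gamma_{ab}+O(|\beps|)\big),\qquad\Gamma_{ab}\neq0 .
\label{split}
\end{equation}
\end{lemma}

The proof has three parts. We derive a formula for $\Gamma_{ab}$, show that its terms cannot cancel when $a$ and $b$ are the two lowest states, and reach that case from any other by analytic continuation.

\subsubsection{Order of the amplitude}

Assume that $E$ has multiplicity two. Let $P$ project onto $\ket{ab}$ and $\ket{ba}$, and write $V=\sum_j\varepsilon_jV_j$ and $G(z)=(1-P)(z-H(0))^{-1}$. Eliminating all other states gives the exact effective matrix
\[
E+\sum_{l\ge0}PV[G(z)V]^lP .
\]
It commutes with $F$. It therefore has equal diagonal entries $E+\Sigma_d(z)$ and equal off-diagonal entries $\Sigma_o(z)$, and
\begin{equation}
E_\pm=E+\Sigma_d(E_\pm)\pm\Sigma_o(E_\pm).
\end{equation}
Since $G$ conserves every segment number, each term of $\Sigma_o$ is divisible by $\beps^{\mathbf k}$. Also $\partial_z\Sigma_d=O(|\beps|^2)$. Subtracting the two equations gives the expansion in Eq.~(\ref{split}), with
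\begin{equation}
\Gamma_{ab}=\sum\bra{ba}V_{j_k}G(E)\cdots G(E)V_{j_1}\ket{ab}.
\label{Gamma}
\end{equation}
The sum runs over sequences in which each $j$ occurs $k_j$ times. In a nonzero term, every hop goes in the direction of the required net transfer. Hence no intermediate state has the segment numbers of $\ket{ab}$ or $\ket{ba}$.

\subsubsection{Positivity for the two lowest states}
\label{sec:positive}

Suppose that all hoppings inside segments are negative, that $E_a\neq E_b$, and that all other eigenvalues of $H_X$ are larger than both. Then $E$ has multiplicity two. By the Perron--Frobenius theorem, $a$ and $b$ can be taken strictly positive on the spin configurations of their sectors.

An intermediate sector in Eq.~(\ref{Gamma}) has the same total particle number as $\ket{ab}$. Since $Q_M\ne0$, it contains neither $\ket{aa}$ nor $\ket{bb}$, so its spectrum lies strictly above $E$. On this sector $H(0)-E$ is positive definite and irreducible, with nonpositive off-diagonal entries. Its inverse $-G(E)$ thus has strictly positive entries. The $V_j$ have nonnegative entries, so all contributions to Eq.~(\ref{Gamma}) have the same sign.

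At least one contribution is nonzero. To see this, choose a configuration in the initial sector and a target configuration in the final sector. Consider a maximal run of bonds across which particles still have to move to the right. Its first site is occupied and its last is empty, so some particle in the run can hop right. The same holds with left and right exchanged. Repeating such hops reaches the target and crosses each link exactly the required number of times. Thus $\Gamma_{ab}\ne0$ in this case.

\subsubsection{Continuation to all eigenstates}

Fix two admissible sectors of $H_X$. Let $f_\pm(z,p,\beps)$ be the characteristic polynomials of $H(\beps)$ on the even and odd subspaces. At $\beps=0$, $E$ is a root of both. It has multiplicity two exactly when $\Delta=\partial_zf_+\,\partial_zf_-$ is nonzero there. Implicit differentiation then expresses $\Gamma_{ab}$ as a polynomial $\Psi(E,p)$ divided by a power of $\Delta$, where $\Psi$ is the same for all pairs in the two sectors. The conclusion of the lemma for the pair is therefore equivalent to
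\begin{equation}
\Phi(E_a+E_b,p)\ne0,\qquad\Phi=\Delta\Psi .
\end{equation}
The product of $\Phi$ over all eigenvalues $E_a,E_b$ in the two sectors is symmetric in each set of eigenvalues, so it is a polynomial in $p$. As there are finitely many sectors, it suffices to show that this polynomial is not identically zero.

Suppose that it is, and allow $p$ to be complex. Near a point with zero hoppings and distinct classical energies, the eigenvalues are holomorphic functions $E_\sigma(p)$ labeled by configurations. One factor $\Phi(E_\sigma+E_{\sigma'},p)$ must vanish identically there. This identity persists along every path on which $E_\sigma$ and $E_{\sigma'}$ remain simple eigenvalues of $H_X$. We construct such a path ending at a point covered by Sec.~\ref{sec:positive}, which is a contradiction.

Because $q_j\neq0$, each segment contains a site where $\sigma$ and $\sigma'$ differ. Divide the segments into intervals, called \emph{units}, each containing exactly one such site. In a given unit the two configurations have $\nu$ and $\nu+1$ particles, in some order. We keep the hopping between units at zero until the last step, so that the particle number of each unit is conserved.

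\emph{The target.} Define real couplings $p_*$ as follows. Inside each unit take $t_i=-1$, $U_i=0$ and a uniform field. The unit is then a free-fermion chain, and we choose the field so that its $(\nu+1)$th single-particle level is zero. It has two ground states, which differ in the occupation of this zero mode. The mode is a standing wave that is nonzero at both ends of the unit, so the two states have different densities there. Let $\bar n_i$ be the mean of the two densities. On each bond between units add
\begin{equation}
\zeta_i(n_i-\bar n_i)(n_{i+1}-\bar n_{i+1}),
\end{equation}
which up to a constant changes only $U_i$ and two fields.

The degenerate ground states have different unit numbers and do not mix. To first order, each added term is a nonzero multiple of $\zeta_i$, with a sign that depends on whether the two adjacent zero modes have equal or opposite occupations. Choose the signs of the $\zeta_i$ to favor the pattern of occupations given by $\sigma$. The only other pattern that minimizes every term is the complementary one, which is that of $\sigma'$. For small $\zeta_i$, the two lowest eigenstates therefore have the unit numbers of $\sigma$ and $\sigma'$. A still smaller uniform field makes their energies distinct, since $Q_M\ne0$. This defines $p_*$.

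\emph{The path.} First keep all hoppings zero and move to the following point. Take all $U_i=0$. Take $h_i=-1$ where both $\sigma$ and $\sigma'$ are occupied, $h_i=1$ where both are empty, and $h_i=0$ elsewhere. Add the imaginary field $\mathrm i(\ell+1)^u$ on the $u$th unit. The imaginary part of an eigenvalue now determines all the unit numbers. Among configurations with its unit numbers, each of $\sigma,\sigma'$ is the unique minimizer of the real part. Both eigenvalues are thus simple. On the way to this point, classical energies coincide only on finitely many complex hyperplanes, which we avoid.

Next keep the imaginary fields fixed and move the real parts along a straight line to $p_*$. The hoppings inside units become negative. By the Perron--Frobenius theorem, the ground state for given unit numbers remains unique, so both eigenvalues remain simple.

Now remove the imaginary fields. The real parts of the two eigenvalues are distinct and lie below all others, so they stay simple. Finally turn on small negative hoppings between units of the same segment. The end point satisfies the assumptions of Sec.~\ref{sec:positive}, where $\Phi\ne0$. This proves Lemma~\ref{lem:tunnel}. \qed

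\subsection{Appearance of a mobility edge}

Lemma~\ref{lem:tunnel} says that tunneling is suppressed by the spin that has to be moved. This spin is of order $\sqrt{\chi}$ times the square root of the length. A small field that breaks the mirror symmetry can therefore block tunneling at large $\chi$ and leave it intact at small $\chi$. We repeat this selection on infinitely many scales.

A \emph{hierarchical chain} with seed $H_0$ is a sequence of open chains $H_0,H_1,\dots$ of lengths $L_n$. Each $H_{n+1}$ lies within distance $\kappa_n$ of a row of decoupled copies of $H_n$, those in the right half being reflected, and $\sum_n\kappa_n<\infty$.

Consider nested tilings of $\mathbb Z$ by oriented intervals of lengths $L_n$, with each level-$(n+1)$ tile divided as $H_{n+1}$ is. Placing $H_n$ on every level-$n$ tile and letting $n\to\infty$ gives an infinite chain of the form (\ref{XXZ}) with bounded couplings. The tilings form a compact shift-invariant space. We take any ergodic invariant measure on it as the disorder ensemble, and denote its average by $[\ldots]$. A given bond separates two level-$n$ tiles with probability $1/L_n$. Almost surely, then, the tiles containing a site exhaust $\mathbb Z$, and we consider only such tilings.

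Let $\omega_\beta$ be the Gibbs state of the infinite chain, $A(\tau)$ the Heisenberg evolution, and $\|A\|_\beta^2=\omega_\beta(A^\dagger A)$. The long-time plateau of a local Hermitian observable is
\begin{equation}
\Pi_\beta(A)=\lim_{T\to\infty}\frac1T\int_0^T\big(\omega_\beta(A(\tau)A)-\omega_\beta(A)^2\big)\,d\tau .
\end{equation}
The infinite-volume limit is taken before the long-time limit.

\begin{theorem}
Let $H_0$ be an open chain (\ref{XXZ}) of $L_0\ge2$ sites, with simple spectrum and nonzero hoppings. Let $B>0$, $|\beta_c|\le B$ and $\eta>0$. There is a hierarchical chain with seed $H_0$ that has the following properties for all $|\beta|\le B$.

\emph{(i) Couplings and thermodynamics.} In the infinite chain every $t_i$ is nonzero. The couplings inside level-$0$ tiles are within $\eta$ of those of the seed, and those between tiles are within $\eta$ of zero. The functions $e_n,\chi_n$ of $H_n$ converge in $C^1[-B,B]$ to limits $e,\chi$ within $\eta$ of $e_0,\chi_0$, and $e'<0$.

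\emph{(ii) Localized phase.} Suppose $\chi(\beta)>\chi(\beta_c)$. There is a constant $C$ such that, for all $m>n$ and every level-$n$ tile in $H_m$, a random eigenstate $\psi$ of $H_m$ satisfies
\begin{equation}
\big\|\psi-\psi_{\rm left}\otimes\ket{\alpha}\otimes\psi_{\rm right}\big\|\le CL_n^{-4}
\label{product}
\end{equation}
with probability at least $1-CL_n^{-4}$. Here $\ket\alpha$ is an eigenvector of $H_n$ on the tile, and $\psi_{\rm left},\psi_{\rm right}$ are states of the spins on its two sides. In the infinite chain, every function $I$ of the tile Hamiltonian $H_n$ obeys
\begin{equation}
\sup_\tau\|I(\tau)-I\|_\beta\le CL_n^{-2}\|I\| ,
\label{liom}
\end{equation}
and $[\Pi_\beta(S^z_0)]>0$.

\emph{(iii) Thermal phase.} Suppose $\chi(\beta)\le\chi(\beta_c)$, and let $A$ be any local Hermitian observable. For a random eigenstate $\psi$ of $H_m$ on the level-$m$ tile containing $A$,
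\begin{equation}
\bra\psi A\ket\psi\to\omega_\beta(A)\quad\text{in mean square as }m\to\infty .
\label{eth}
\end{equation}
In the infinite chain $\Pi_\beta(A)=0$, and every local perturbation of $\omega_\beta$ returns to equilibrium in the time average.
\end{theorem}

Part (ii) says that typical eigenstates nearly factorize at the boundaries of a large tile, however long the chain is. It also gives a complete commuting set of observables on the tile that are nearly conserved for all times. Equation~(\ref{eth}) is the weak form of eigenstate thermalization.

\section{Proof of the mobility edge}
\label{sec:proof}

We may decrease $\eta$ so that it is smaller than $\chi_0$ and $|e_0'|$ throughout $[-B,B]$. Constants implied by $O(\cdot)$ may depend on $\beta$ and on the data of the theorem, but not on the levels.

\subsection{Choice of the couplings}
\label{sec:construction}

Suppose $H_n$ has been constructed, with simple spectrum and nonzero hoppings. Write $L=L_n$ and set $M=L^8$.

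\subsubsection{The tunneling cost}

For a large integer $R$, form a row of $D=2(R+R^2+\dots+R^M)$ copies of $H_n$. Divide its left half, starting from the outer end, into segments of $R,R^2,\dots,R^M$ copies. The row has product eigenstates $\ket{\bal}$ with labels $\bal=(\alpha_1,\dots,\alpha_D)$. Reflection maps $\bal$ to the reversed label $\bar{\bal}$.

Each $\ket{\alpha_i}$ has a definite particle number. We can therefore define $q_j$, $Q_j$ and admissibility by comparing the two halves, as in Lemma~\ref{lem:tunnel}. Define the cost and the threshold by
\begin{equation}
c(\bal)=\sum_{j=1}^MR^{-j/2}|Q_j|,\qquad
K=(1+L^{-2})\,2M\sqrt{L\chi_n(\beta_c)/\pi}.
\end{equation}
An admissible label is \emph{resonant} if $c<K$ and \emph{blocked} if $c>K$.

Under the Gibbs weights of the row, the $\alpha_i$ are independent and identically distributed. Thus the $q_j$ are independent, and $q_j$ is a sum of $R^j$ independent bounded symmetric variables of variance $2L\chi_n(\beta)$. Let $R\to\infty$ at fixed $n$. Then $R^{-j/2}(Q_j-q_j)\to0$ in mean square. By the central limit theorem, the probability of admissibility tends to one, and the distribution function of $c$ converges uniformly to that of
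\begin{equation}
\sqrt{2L\chi_n(\beta)}\,\sum_{j=1}^M|g_j| ,
\label{gauss}
\end{equation}
where the $g_j$ are independent standard Gaussians. Both limits are uniform in $|\beta|\le B$, since the summands are uniformly bounded and their variance is bounded below. Fix $R$ so that both errors are at most $L^{-4}$.

The variable (\ref{gauss}) has mean $2M\sqrt{L\chi_n(\beta)/\pi}$ and relative variance $(\pi/2-1)/M<L^{-8}$. The ratio of $K$ to this mean is
\begin{equation}
r_n=(1+L_n^{-2})\sqrt{\chi_n(\beta_c)/\chi_n(\beta)} .
\end{equation}
By Chebyshev's inequality, the label is blocked if $r_n<1$, and resonant if $r_n>1$, except with probability at most
\begin{equation}
2L_n^{-4}+L_n^{-8}(1-r_n)^{-2}.
\label{cheb}
\end{equation}

\subsubsection{Eigenstates at the next level}

\begin{lemma}\label{lem:step}
For every $\kappa>0$ there is a chain $H_{n+1}$ within distance $\kappa$ of the row, with simple spectrum and nonzero hoppings, whose eigenvectors can be labeled bijectively as $\psi_{\bal}$ so that:

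\emph{(a)} the energy of $\psi_{\bal}$ is within $\kappa$ of that of $\ket{\bal}$;

\emph{(b)} if $\bal$ is blocked, $\psi_{\bal}$ is within $\kappa$ of $\ket{\bal}$;

\emph{(c)} if $\bal$ is resonant, $\psi_{\bal}$ is within $\kappa$ of one of $(\ket{\bal}\pm\ket{\bar{\bal}})/\sqrt2$.
\end{lemma}

\begin{proof}
We make four perturbations in turn, each as small as needed in view of the earlier ones.

First, change the fields in the copies of the left half, keeping the copies decoupled, so that the half has simple spectrum. Since $H_n$ has simple spectrum, the product eigenvectors move arbitrarily little.

Second, change all couplings of the left half except the hoppings between segments. We do this so as to reach a point $p$ covered by Lemma~\ref{lem:tunnel}, with nonzero hoppings inside segments. The spectrum was already simple, so the eigenvectors again move little and keep their segment numbers. Let the right half be the mirror image of the left. Each label $\bal$ now corresponds to a nearby eigenvector $\ket{ab}$ of $H(0)$.

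Third, pass to $H(\beps)+\delta N_{\rm left}$, where $N_{\rm left}$ is the particle number of the left half and
\begin{equation}
\varepsilon_j=\varepsilon^{R^{-j/2}/2}\ \ (j<M),\qquad
\varepsilon_M=\varepsilon^{R^{-M/2}},\qquad\delta=\varepsilon^K .
\end{equation}
For an admissible label, $\beps^{\mathbf k}=\varepsilon^{c(\bal)}$. As $\varepsilon\to0$, the doublet of $H(\beps)$ stays a finite distance from the rest of the spectrum. Its even and odd eigenvectors tend to $(\ket{ab}\pm\ket{ba})/\sqrt2$. In the basis formed by their sum and difference, degenerate perturbation theory in $\delta$ gives, up to a multiple of the identity,
\begin{equation}
\varepsilon^{c}\big(\Gamma_{ab}+o(1)\big)\sigma^x+\tfrac12\varepsilon^K\big(Q_M\sigma^z+o(1)\big).
\label{twolevel}
\end{equation}
Here $\sigma^x,\sigma^z$ are Pauli matrices, and the $O(\delta^2)$ correction is included in the last error term. Both $\Gamma_{ab}$ and $Q_M$ are nonzero. If $c>K$, the second term dominates and the eigenvectors tend to $\ket{ab}$ and $\ket{ba}$. If $c<K$, the first term dominates and they tend to the even and odd combinations. In both cases the two eigenvalues are simple. There are finitely many labels, so one small $\varepsilon$ serves for all.

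Fourth, change the fields so that the entire spectrum is simple. This moves the eigenvectors just found arbitrarily little.

Within each sector of $N$, the final eigenvalues lie in narrow clusters around those of the row, with the same multiplicities. We have assigned distinct eigenvectors in the correct clusters to all blocked and resonant labels. Assigning the remaining ones arbitrarily within their clusters gives (a).
\end{proof}

\subsubsection{The infinite chain}

Choose $T_n$ so that, for every operator $A$ on $L_n$ sites, its average over times $[0,T_n]$ under $H_n$ is within $2^{-n}\|A\|$ of its diagonal part in the eigenbasis. This is possible because $H_n$ is a finite matrix with simple spectrum. Apply Lemma~\ref{lem:step} with $\kappa=\kappa_n$, where
\begin{equation}
\kappa_n\le\min\Big\{\frac{\kappa_{n-1}}2,\ \frac{L_n^{-4}}{1+B},\ \frac{2^{-n}}{T_n},\ \frac14\min_i|t_i|\Big\}.
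\end{equation}
Here $\kappa_{-1}=\eta$, and the $t_i$ are the hoppings of $H_n$. The row has exactly the functions $e_n$ and $\chi_n$. By continuity we can also require $e_{n+1},\chi_{n+1}$ to be within $\eta L_n^{-4}$ of them in $C^1[-B,B]$. This completes the induction.

Since $L_{n+1}\ge2L_n$, we have
\begin{equation}
\sum_{k\ge n}\kappa_k\le2\kappa_n,\qquad |\chi-\chi_n|\le2\eta L_n^{-4}.
\label{sums}
\end{equation}
Part (i) follows from these choices. By Lemma~\ref{lem:step}(a), the Gibbs weight of $\psi_{\bal}$ differs from that of $\ket{\bal}$ by a factor between $e^{-2B\kappa_n}$ and $e^{2B\kappa_n}$. We may therefore treat the $\alpha_i$ as independent, at the price of an error $O(L_n^{-4})$ in any probability.

Take a level-$n$ tile inside $H_m$. Then $H_m$ is the sum of $H_n$ on the tile, an operator on the complement, and a remainder of norm at most $2\kappa_n$. By Duhamel's formula, a perturbation $V$ changes a Gibbs state by at most $2|\beta|\|V\|$ in trace norm, and an evolved operator by at most $2|\tau|\|V\|\|A\|$. Hence, for $A$ supported in the tile,
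\begin{equation}
|\langle A\rangle_m-\langle A\rangle_n|\le4B\kappa_n\|A\|,\qquad
\|A_m(\tau)-A_n(\tau)\|\le4|\tau|\kappa_n\|A\| .
\label{limit}
\end{equation}
The subscripts indicate the Hamiltonian used. The limits $m\to\infty$ thus exist and obey the same bounds. They are the Gibbs (KMS) state $\omega_\beta$ and the dynamics of the infinite chain \cite{BR}.

Time evolution is unitary for the norm $\|\cdot\|_\beta$. By the mean ergodic theorem, time averages converge in this norm to an orthogonal projection $\mathcal P$, and
\begin{equation}
\Pi_\beta(A)=\|\mathcal P(A-\omega_\beta(A))\|_\beta^2 .
\label{plateau}
\end{equation}

\subsection{Localized regime}

Let $\chi(\beta)>\chi(\beta_c)$. Then $r_k$ tends to a limit below one. By Eq.~(\ref{cheb}), the label of a random eigenstate of $H_{k+1}$ is blocked except with probability $O(L_k^{-4})$. The finitely many small $k$ are absorbed in the constant.

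Start with a random eigenstate of $H_m$. If its label is blocked, it is within $\kappa_{m-1}$ of a product of eigenvectors of $H_{m-1}$. The factor that contains our tile is distributed as a random eigenstate of $H_{m-1}$, up to an error $O(L_{m-1}^{-4})$ in total variation. Repeat the argument for that factor, down to level $n$. The errors in norm and in probability both sum to $O(L_n^{-4})$, uniformly in $m$. This proves Eq.~(\ref{product}).

Let $I=\sum_\alpha I_\alpha\ket\alpha\bra\alpha$. If $\psi$ satisfies Eq.~(\ref{product}), then $\|(I-I_\alpha)\psi\|=O(L_n^{-4})\|I\|$. Since $\psi$ is stationary, it follows that
\[
\|(I_m(\tau)-I)\psi\|=O(L_n^{-4})\|I\|\quad\text{for all }\tau .
\]
For the exceptional eigenstates this norm is at most $2\|I\|$. Averaging its square with the Gibbs weights gives $O(L_n^{-4})\|I\|^2$. Letting $m\to\infty$ at fixed $\tau$ proves Eq.~(\ref{liom}).

Now let $I$ be the particle number of the tile minus its thermal mean. This is a function of $H_n$, because $H_n$ has simple spectrum, and $\|I\|\le L_n$. Equation~(\ref{liom}) gives $\|\mathcal PI-I\|_\beta=O(L_n^{-1})$. Equation~(\ref{limit}) gives $\|I\|_\beta^2=L_n\chi_n+O(L_n^{-2})$. For a sufficiently large fixed $n$, Eq.~(\ref{plateau}) and the Cauchy--Schwarz inequality yield
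\begin{equation}
\tfrac12L_n\chi(\beta)\le\|\mathcal PI\|_\beta^2\le L_n\sum_{i\in\text{tile}}\Pi_\beta(S^z_i).
\end{equation}
This holds for every level-$n$ tile. By stationarity, $[\Pi_\beta(S^z_0)]\ge\chi(\beta)/(2L_n)>0$, which completes part (ii).

\subsection{Thermal regime}

Let $\chi(\beta)\le\chi(\beta_c)$. Equation~(\ref{sums}) gives $r_n\ge1+\frac12L_n^{-2}$ for large $n$, including the case of equality. By Eq.~(\ref{cheb}), the label of a random eigenstate of $H_{n+1}$ is resonant except with probability $O(L_n^{-4})$.

Take $\|A\|\le1$, and $n$ so large that $A$ lies in one level-$n$ tile. Write $A_\alpha=\bra\alpha A\ket\alpha$, and let $v_n$ be the variance of $A_\alpha$ under the Gibbs weights of $H_n$. Suppose the tile is the $i$th copy in the next row. A resonant label differs from its mirror image in at least two copies, so $\bra{\bal}A\ket{\bar{\bal}}=0$. Lemma~\ref{lem:step}(c) then gives
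\begin{equation}
\bra{\psi_{\bal}}A\ket{\psi_{\bal}}=\tfrac12\big(A_{\alpha_i}+A_{\alpha_{D+1-i}}\big)+O(\kappa_n).
\end{equation}
Under the product weights the two terms are independent, and each has variance $v_n$. Therefore
\begin{equation}
v_{n+1}\le\tfrac12v_n+O(L_n^{-4}),
\end{equation}
and $v_n\to0$. The mean of $A_\alpha$ is $\langle A\rangle_n$, which tends to $\omega_\beta(A)$. This proves Eq.~(\ref{eth}).

Let $\bar A_n$ be the average of $A(\tau)$ over $[0,T_n]$ in the \emph{infinite} chain. By Eq.~(\ref{limit}) and the choice of $T_n$ and $\kappa_n$, it is within $5\cdot2^{-n}$ in operator norm of $\sum_\alpha A_\alpha\ket\alpha\bra\alpha$. Using Eq.~(\ref{limit}) once more,
\[
\|\bar A_n-\omega_\beta(A)\|_\beta^2=v_n+o(1)\to0 .
\]
Since $\mathcal PA=\mathcal P\bar A_n$, Eq.~(\ref{plateau}) gives $\Pi_\beta(A)=0$.

Finally, the vector representing a KMS state is separating \cite{BR}. A bounded family of observables that tends to zero on this vector therefore tends to zero strongly. Applied to the time averages of $A-\omega_\beta(A)$, this gives
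\begin{equation}
\lim_{T\to\infty}\frac1T\int_0^T\omega_\beta\big(Y^\dagger A(\tau)Y\big)\,d\tau=\omega_\beta(A)
\end{equation}
for every local $Y$ with $\omega_\beta(Y^\dagger Y)=1$. This is return to equilibrium, and the theorem is proved. \qed

\section{Tuning the mobility edge}
\label{sec:tuning}

The theorem reduces the phase diagram to the function $\chi$, which can be made arbitrarily close to that of the seed. We now take the seed from the model of Ref.~\onlinecite{MPHL}.

\begin{corollary}
Let the seed consist of $L_0\ge2$ sites of the random-field model, with $U>0$, $t\neq0$ and simple spectrum. Assume one of the following:

\emph{(a)} $B$ is arbitrary, and $|t|$ and $W$ are small enough, depending on $U$, $B$ and $L_0$;

\emph{(b)} $t$ and $W$ are arbitrary, and $B$ is small enough, depending on the seed.

Then, for every $\beta_c\in(-B,B)$ and all small $\eta$, the chain of the theorem has exactly one mobility edge in the window, at $e_c=e(\beta_c)$. It is localized for $e_c<e\le e(-B)$ and thermal for $e(B)\le e\le e_c$.
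\end{corollary}

\begin{proof}
It suffices to show that $\chi_0'<0$ on $[-B,B]$, since then $\chi'<0$ for small $\eta$. In case (a) this follows from Sec.~\ref{sec:classical} by continuity. In case (b) it follows by continuity from
\[
L_0\chi_0'(0)=-\big\langle(S^z_{\rm tot})^2H_0\big\rangle_{\beta=0}=-U(L_0-1)/8<0 . \qedhere
\]
\end{proof}

In case (a), with large $B$, the window covers the spectrum apart from thin slivers at its ends. Choosing $\beta_c<0$ gives the asymmetry reported in Ref.~\onlinecite{MPHL}. The antiferromagnetic side and the center of the band are thermal, and the states above an energy density on the ferromagnetic side are localized.

The edge can also be crossed at zero magnetization density, the case studied numerically there. The proof is unchanged for weights $e^{-\beta H+\mu N}$, with the estimates of Sec.~\ref{sec:construction} taken uniformly in $|\beta|,|\mu|\le B$ and $C^1$ closeness imposed on the particle density as well. The chain is then localized exactly when $\chi(\beta,\mu)>\chi(\beta_c,0)$. For small $W$ and $\eta$, the implicit function theorem gives a curve $\mu(\beta)$ of zero magnetization that is $C^1$-close to $\mu=0$. In case (a), $\chi$ is still decreasing along this curve.

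For the ferromagnet $-H$, the choice $\beta_c<0$ gives localization below a finite positive temperature and thermalization above it. This is the arrangement addressed by the argument of Ref.~\onlinecite{DHMS}, and it occurs here with bounded nearest-neighbor terms and a well-defined energy density. That argument supposes that a sufficiently large hot region thermalizes by itself and can travel through the cold background. In our chain, rare resonant tiles of every level do occur in the localized phase. However, tunneling at the next level is decided by the spin fluctuations of much larger segments, and thermalization requires resonances at infinitely many levels.

The disorder can be made to look uncorrelated on any prescribed scale. Take a typical sample of the random-field model as the seed, and let $L_0\to\infty$ and $\eta\to0$. The weak links have density $1/L_0$. By the law of large numbers, the joint distribution of the couplings in any fixed window converges weakly to that of the random-field model. By case (b), each chain in this sequence can be given a mobility edge. The random-field XXZ model is thus a weak limit of stationary ergodic ensembles with mobility edges, for all $t\ne0$, $U>0$ and $W>0$.

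\textit{Conclusions.} We have proved that conservation of $S^z$ can produce a sharp mobility edge in an infinite XXZ chain, separating a localized ferromagnetic regime from a thermal antiferromagnetic one. The result has definite limits. The thermal phase relies on finely tuned approximate reflections, and we give no bound on its relaxation times. We make no claim about diffusion, level statistics or exponential localization tails, and our eigenstate statements concern typical states. Whether the chain with uniform bonds and independent fields has an edge remains open. The theorem does show that any proof of its absence must use more than locality, bounded couplings, stationarity and an approximate knowledge of the local disorder statistics.

\end{document}
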